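\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zone}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\IP}{\mathsf{IP}}
\newcommand{\agr}{\mathsf{agr}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Hb}{\mathbb{H}_{\mathsf{bin}}}
\newcommand{\Dcc}{\mathsf{D}_{\mathrm{cc}}^{\rightarrow}}
\newcommand{\Ddt}{\mathsf{D}_{\mathrm{dt}}^{\rightarrow}}
\newcommand{\Qcc}{\mathsf{Q}_{\mathrm{cc},\eps}^{\rightarrow}}
\newcommand{\Qent}{\mathsf{Q}_{\mathrm{cc},\eps}^{*,\rightarrow}}
\DeclareMathOperator{\Tr}{Tr}

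\title{Elementary proofs of one-way lifting with the Inner Product gadget}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the two lower bounds of Mande, Sanyal and Sherif on the one-way communication complexity of $f \circ \IP$, where $\IP$ is Inner Product on $2b$ bits.
\begin{itemize}
\item For a total function $f$ with $n$ relevant variables, an $\eps$-error quantum protocol needs $(1-\Hb(\eps))n(b-1)$ qubits, or half as many with shared entanglement.
\item For a partial function $f$, a deterministic protocol needs $(b-1)\Ddt(f)$ bits, where $\Ddt$ is non-adaptive decision tree complexity. This sharpens their bound of $\Omega(b \cdot \Ddt(f))$.
\end{itemize}
The first bound was previously derived from Holevo's theorem or from the entropy bound for quantum random access codes. We obtain it, with the same constants, by comparing a signed sum of Bob's observables with a sum of random signs. The second was derived from the Erd\H{o}s--Ko--Rado theorem for integer sequences. We replace that theorem by a greedy choice of two strings, one letter at a time.
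\end{abstract}

\tableofcontents

\section{Introduction}\label{sec: intro}

Given a Boolean function $f$ on $n$ bits and a gadget $g : \zone^b \times \zone^b \to \zone$, the composed function $f \circ g$ maps Alice's input $(x_1,\dots,x_n)$ and Bob's input $(y_1,\dots,y_n)$ to $f(g(x_1,y_1),\dots,g(x_n,y_n))$. Suppose that only Alice may speak. She can choose a smallest set of variables that determines $f$ and send her $b$-bit block for each of them. A one-way lifting theorem says that she cannot do much better.

Mande, Sanyal and Sherif~\cite{MSS22} proved two such theorems for the Inner Product gadget, and both apply to gadgets of constant size. Each of their proofs is a reduction to a substantial earlier result, one from quantum information theory and one from extremal combinatorics. We keep their reductions and show that both of these results can be replaced by short direct arguments. The references below serve only to give credit, and no proof depends on them. We do not discuss the results of~\cite{MSS22} on the AND gadget.

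\subsection{Inner Product Gadget}

We write $\Qcc$ and $\Qent$ for $\eps$-error one-way quantum communication complexity without and with shared entanglement, and $\Hb$ for binary entropy. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.1]{MSS22}}]\label{thm:main}
Suppose that $f : \zone^n \to \zone$ depends on each of its variables. For all $b \geq 1$ and $\eps \in (0,1/2)$,
\[
\Qcc(f \circ \IP) \geq (1-\Hb(\eps))\,n(b-1)
\quad\text{and}\quad
\Qent(f \circ \IP) \geq (1-\Hb(\eps))\,n(b-1)/2.
\]
\end{theorem}

\begin{remark}
Sanyal~\cite{San17} proved the bound for classical randomized protocols, and Kundu~\cite{Kun17} obtained a quantum version through Holevo's theorem. The proof in~\cite{MSS22} bounds the VC-dimension of $f \circ \IP$ and applies a theorem of Klauck~\cite{Kla00}. That theorem builds on Nayak's bound for quantum random access codes~\cite{Nay99}, whose proof uses von Neumann entropy and Holevo's theorem. Other routes to Nayak's bound use matrix hypercontractivity~\cite{BRW08} or the pretty good measurement~\cite{LW25}, but they give smaller constants than $1-\Hb(\eps)$.
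\end{remark}

As in~\cite{MSS22}, we first restrict the inputs so that Bob can ask for any one of $m = n(b-1)$ free bits of Alice. We then add up his $m$ observables, each signed by the correct answer. In the state that Bob receives, this sum has expectation at least $(1-2\eps)m$. In any \emph{fixed} state, its moments are at most those of a sum of $m$ random signs, because a product of observables has norm at most $1$. A short message cannot move Bob's state far from a fixed state, and the usual Chernoff calculation gives the theorem. One calculation covers both models. It uses no entropy inequality and no trace inequality of Golden--Thompson type.

The ingredients have precedents. Hopkins, Raghavendra and Shetty~\cite{HRS21} related protocols for the Index function to the norms of such signed sums, and Gao et al.~\cite{GLYZ26} use matrix discrepancy to prove one-way quantum lower bounds for search problems. Exponential moments of matrices come from the Chernoff bound of Ahlswede and Winter~\cite{AW02}, and expanding a moment into words is standard in proofs of Khintchine inequalities (see, e.g.,~\cite{Buc01}). The point here is that the crudest estimate of each word already gives the exact constants, with or without entanglement.

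The second theorem concerns partial functions. Let $\Dcc$ denote deterministic one-way communication complexity and $\Ddt$ non-adaptive decision tree complexity.

\begin{theorem}\label{thm:detlift}
For every $\sS \subseteq \zone^n$, every $f : \sS \to \zone$ and every $b \geq 2$,
\[
\Dcc(f \circ \IP) \geq \log(2^b-2) \cdot \Ddt(f) \geq (b-1)\,\Ddt(f).
\]
\end{theorem}

This implies the bound $\Omega(b \cdot \Ddt(f))$ of~\cite[Theorem 1.3]{MSS22}, and it nearly matches the trivial upper bound $b \cdot \Ddt(f)$. The task is to find two inputs of Alice that produce the same message and agree in few blocks. For this,~\cite{MSS22} invokes the exact determination of the largest $d$-intersecting family in $[q]^n$, due to Ahlswede and Khachatrian~\cite{AK98} and to Frankl and Tokushige~\cite{FT99}. We use the following statement instead, in which $\agr(u,v)$ is the number of positions where $u$ and $v$ agree.

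\begin{theorem}\label{thm: packing}
Let $q \geq 3$ and $n \geq 0$, and let $\A, \B \subseteq [q]^n$ be non-empty. Then some $u \in \A$ and $v \in \B$ satisfy
\[
|\A|\,|\B|\,(q-1)^{2\,\agr(u,v)} \leq q^{2n}.
\]
\end{theorem}

\begin{remark}
The inequality itself is not new. It follows from the compression of sequences to sets~\cite[Section 5]{FLST14} together with Frankl's shifting and random walk method~\cite{Fra87}; see~\cite[Theorem 2]{ST26} for the required bound on set families. Our proof needs none of these steps. The idea of following the densities of two families one coordinate at a time goes back at least to Frankl and R\"odl~\cite{FR87}.
\end{remark}

\subsection{Organization}
Section~\ref{sec: prelims} fixes the models. Theorem~\ref{thm:main} is proved in Section~\ref{sec: quantum}. Theorems~\ref{thm:detlift} and~\ref{thm: packing} are proved in Section~\ref{sec: det}, which can be read independently.

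\section{Preliminaries}\label{sec: prelims}

Logarithms are to base $2$, and $\Hb(\eps) = -\eps\log\eps - (1-\eps)\log(1-\eps)$. We write $[n] = \{1,\dots,n\}$, and $\mathbf{e}_i$ for the $i$'th unit vector in $\zone^n$. For $u,v \in \zone^b$, the gadget is $\IP(u,v) = \sum_j u_jv_j \bmod 2$. For Hermitian operators, $A \preceq B$ means that $B-A$ is positive semidefinite. A \emph{state} is a positive semidefinite operator of trace $1$.

\subsection{Decision Trees}
A set $\sI \subseteq [n]$ \emph{determines} $f : \sS \to \zone$ if $f(z) = f(z')$ whenever $z,z' \in \sS$ agree on $\sI$. The least size of such a set is $\Ddt(f)$.

\subsection{Communication Complexity}
In a deterministic one-way protocol of cost $c$, Alice sends a $c$-bit string that depends on her input $x$, and Bob answers using this string and his input $y$. He must be correct whenever the function is defined at $(x,y)$.

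In a quantum protocol of cost $c$, Alice sends $c$ qubits. If entanglement is allowed, Bob also holds his part of a state shared in advance. Alice does not act on that part, so its reduced state $\sigma$ does not depend on $x$. Let $\rho_x$ be the state of everything Bob holds once the message arrives. On input $y$ he performs a two-outcome measurement $\{E_{y,0},E_{y,1}\}$ and outputs the result. His \emph{observable} $B_y = E_{y,0}-E_{y,1}$ is Hermitian and has operator norm at most $1$. The protocol computes $F$ with error $\eps$ exactly when
\begin{equation}\label{eqn: correct}
(-1)^{F(x,y)}\Tr(\rho_x B_y) \geq 1-2\eps \qquad\text{for all } x,y.
\end{equation}

The length of the message enters only through the following standard fact (see~\cite{Sur26} for a recent use in one-way communication). Its proof is the quantum one-time pad~\cite{AMTW00}.

\begin{claim}\label{claim: domination}
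There is a state $\tau$ such that $\rho_x \preceq K\tau$ for all $x$, where $K = 2^c$ without entanglement and $K = 4^c$ with entanglement.
\end{claim}

\begin{proof}
Without entanglement, $\rho_x \preceq I$, and we take $\tau = I/2^c$. With entanglement, take $\tau = (I/2^c) \otimes \sigma$. Conjugating a qubit by a uniformly random Pauli matrix from $\{I,X,Y,Z\}$ fixes $I$ and averages $X,Y,Z$ to zero, so it replaces that qubit by $I/2$. Doing this to every message qubit gives
\[
4^c\,\tau = \sum_{P \in \{I,X,Y,Z\}^{\otimes c}} (P \otimes I)\,\rho_x\,(P \otimes I).
\]
All the terms are positive semidefinite, and one of them is $\rho_x$.
\end{proof}

\section{Composition with Inner Product}\label{sec: IP composition}

\subsection{Quantum Complexity}\label{sec: quantum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an $\eps$-error protocol for $f \circ \IP$, and take $\tau$ and $K$ from Claim~\ref{claim: domination}. Let $J = [n] \times \{2,\dots,b\}$ and $m = |J| = n(b-1)$. Both bounds follow if we show that $K \geq 2^{(1-\Hb(\eps))m}$. We may assume $m \geq 1$.

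View inputs as $n \times b$ matrices whose rows are the blocks, and let $\X$ be the set of Alice's inputs whose first column is all ones. For each $i \in [n]$, since $f$ depends on its $i$'th variable, there is a string $z^{(i)}$ with $f(z^{(i)}) = 0$ and $f(z^{(i)} \oplus \mathbf{e}_i) = 1$. For $k = (i,j) \in J$, let $y^{(k)}$ have first column $z^{(i)}$, a $1$ in position $(i,j)$, and zeros elsewhere. The row-by-row inner products of $x \in \X$ with $y^{(k)}$ form the string $z^{(i)} \oplus x_k\mathbf{e}_i$, so $(f \circ \IP)(x,y^{(k)}) = x_k$. Put
\[
s_k = (-1)^{x_k}, \qquad B_k = B_{y^{(k)}}, \qquad A_x = \sum_{k \in J} s_kB_k.
\]
By Equation~\eqref{eqn: correct}, $\Tr(\rho_xA_x) \geq (1-2\eps)m$. Hence, for all $t \geq 0$ and $x \in \X$,
\begin{equation}\label{eqn: lower}
e^{t(1-2\eps)m} \leq e^{t\Tr(\rho_xA_x)} \leq \Tr\big(\rho_x e^{tA_x}\big) \leq K \Tr\big(\tau e^{tA_x}\big).
\end{equation}
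The second step is Jensen's inequality for the outcome of measuring $A_x$ in the state $\rho_x$. The third holds because $\rho_x \preceq K\tau$ and $e^{tA_x} \succeq 0$.

Now draw $x$ uniformly from $\X$, so that the $s_k$ are independent uniform signs. Every expectation $\E[s_{k_1}\cdots s_{k_r}]$ equals $0$ or $1$, and $|\Tr(\tau B_{k_1}\cdots B_{k_r})| \leq \|B_{k_1}\cdots B_{k_r}\| \leq 1$. By the triangle inequality, for each integer $r \geq 0$ the real number $\E\Tr(\tau A_x^r)$ satisfies
\begin{align*}
\E\Tr(\tau A_x^r) &= \sum_{k_1,\dots,k_r \in J} \E[s_{k_1}\cdots s_{k_r}]\,\Tr(\tau B_{k_1}\cdots B_{k_r})\\
&\leq \sum_{k_1,\dots,k_r \in J} \E[s_{k_1}\cdots s_{k_r}] = \E\Big[\Big(\sum_{k \in J} s_k\Big)^r\Big].
\end{align*}
Multiplying by $t^r/r!$ and summing over $r$ gives
\begin{equation}\label{eqn: upper}
\E\Tr\big(\tau e^{tA_x}\big) \leq \E\, e^{t\sum_k s_k} = (\cosh t)^m.
\end{equation}

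Average Equation~\eqref{eqn: lower} over $x$, apply Equation~\eqref{eqn: upper}, and choose $t > 0$ with $e^{-2t} = \eps/(1-\eps)$. We obtain
\[
K^{1/m} \geq \frac{e^{t(1-2\eps)}}{\cosh t} = \frac{2e^{-2t\eps}}{1+e^{-2t}} = 2\,\eps^{\eps}(1-\eps)^{1-\eps} = 2^{1-\Hb(\eps)}. \qedhere
\]
\end{proof}

\subsection{Deterministic Complexity}\label{sec: det}

We first deduce Theorem~\ref{thm:detlift} from Theorem~\ref{thm: packing}, following the reduction in~\cite{MSS22}.

\begin{proof}[Proof of Theorem~\ref{thm:detlift}]
Fix a protocol of cost $c$, let $q = 2^b-1 \geq 3$, and identify $[q]$ with the non-zero vectors in $\zone^b$. Alice sends the same message on some set $\A \subseteq [q]^n$ of at least $q^n/2^c$ inputs. Theorem~\ref{thm: packing} with $\B = \A$ gives $u,v \in \A$ whose agreement set $\sI = \{i : u_i = v_i\}$ satisfies $(q-1)^{|\sI|} \leq 2^c$.

We show that $\sI$ determines $f$. Let $z,z' \in \sS$ agree on $\sI$. For each $i$, choose $y_i \in \zone^b$ with
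\[
\IP(u_i,y_i) = z_i \quad\text{and}\quad \IP(v_i,y_i) = z'_i.
\]
This is possible for $i \in \sI$ because the two equations coincide and $u_i \neq 0$. It is possible for $i \notin \sI$ because distinct non-zero vectors over $\mathbb{F}_2$ are linearly independent. Bob gives the same answer on $(u,y)$ and $(v,y)$, so $f(z) = f(z')$.

Thus $c \geq |\sI|\log(q-1) \geq \Ddt(f)\log(2^b-2)$. Finally, $2^b-2 \geq 2^{b-1}$ for $b \geq 2$.
\end{proof}

It remains to find $u$ and $v$. We give them different first letters unless one letter begins nearly all strings of both families. In that case, fixing this letter raises both densities enough to pay for the agreement.

\begin{proof}[Proof of Theorem~\ref{thm: packing}]
We use induction on $n$. For $n = 0$ both sides equal $1$. For $n \geq 1$ and a letter $a \in [q]$, let $\A_a = \{w \in [q]^{n-1} : aw \in \A\}$ and $\alpha_a = |\A_a|/|\A|$. Define $\B_a$ and $\beta_a$ in the same way from $\B$. By symmetry, assume that the largest of these $2q$ fractions is $\alpha_a$. Then $\alpha_a \geq \gamma := \max\{\beta_a, 1/q\}$. Choose a letter $a'$ as follows.
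\begin{itemize}
\item If $\gamma > 1-1/q$, then $\gamma = \beta_a$. Take $a' = a$, so that $\alpha_a\beta_{a'} \geq \gamma^2 \geq (q-1)^2/q^2$.
\item Otherwise $1/q \leq \gamma \leq 1-1/q$. Since $1-\beta_a \geq 1-\gamma$, some $a' \neq a$ has $\beta_{a'} \geq (1-\gamma)/(q-1)$. Then $\alpha_a\beta_{a'} \geq \gamma(1-\gamma)/(q-1) \geq 1/q^2$.
\end{itemize}
In both cases $\alpha_a\beta_{a'} \geq (q-1)^{2\,\agr(a,a')}/q^2$. In particular, $\A_a$ and $\B_{a'}$ are non-empty. Let $u' \in \A_a$ and $v' \in \B_{a'}$ be given by the induction hypothesis, and set $u = au'$ and $v = a'v'$. Then
\[
|\A|\,|\B|\,(q-1)^{2\,\agr(u,v)}
= \frac{(q-1)^{2\,\agr(a,a')}}{\alpha_a\beta_{a'}} \cdot |\A_a|\,|\B_{a'}|\,(q-1)^{2\,\agr(u',v')}
\leq q^2 \cdot q^{2n-2}. \qedhere
\]
\end{proof}

\end{document}
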